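# Algorithmic Recommendations without Gatekeeping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a recommendation algorithm whose only instrument is information. Sellers privately know their costs and post any prices they like. The buyer sees every price and may buy any product. Suppose that the products can be nearly worthless, with however small a probability. Then an algorithm that exchanges nonbinding messages with sellers attains the outcome of the optimal mechanism. This holds for any number of asymmetric sellers and does not rely on off-path beliefs. For an algorithm that speaks only to the buyer, we solve the single-seller problem and obtain a formula for the value of gatekeeping. We also give conditions under which one more competitor is worth at least as much as gatekeeping. Without gatekeeping, market segmentation is not neutral: perfectly personalized pricing can benefit the buyer and hurt the seller.

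## 1 Introduction

An AI shopping assistant can advise a consumer, but it can rarely stop him from buying something else. This paper asks how much bargaining power such an assistant can give its user when it controls only information.

Ichihashi and Smolin (2026; henceforth IS) show that a recommendation algorithm can match the optimal procurement mechanism against sellers with private costs. Their algorithm is a gatekeeper: the buyer cannot purchase a product that it does not recommend. The optimal mechanism refuses profitable trades and passes over attractive offers, and gatekeeping enforces these decisions. Without gatekeeping, IS treat only a single seller. They solve the case of a known cost and, for a private cost, give a sufficient condition under which their algorithm still works. This leaves open whether algorithms owe their power to information or to exclusion.

We keep their market and remove gatekeeping. Our main result is that information is enough, provided that the algorithm can also talk to sellers (Theorem 1). The algorithm collects unverifiable cost reports, privately suggests prices, and recommends at most one product. Everyone may ignore it. If zero belongs to the support of the value distribution, it nevertheless attains the allocation and payoffs of the optimal mechanism.

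The algorithm replaces exclusion with adverse selection. When it wants no trade, it suggests that each seller ask for more than her product is worth. A low price without a recommendation then comes from a seller with a poor product. A seller who tries to bypass the algorithm looks like such a seller, and the buyer rejects her offer by Bayes' rule.

We then study algorithms that speak only to the buyer. For a single seller, we derive the optimal algorithm and a formula for the value of gatekeeping (Theorem 2). This solves the private-cost problem left open in Section 6.1 of IS. Gatekeeping can account for almost all of the buyer's surplus, so communication with sellers matters.

In Section 5, we examine competition and seller data. In symmetric log-concave markets, we find a necessary and sufficient condition for advice alone to attain the optimal mechanism. If costs never exceed the mean value, advice with one extra seller does at least as well as the optimal mechanism (Theorem 3). We also show that the segmentation neutrality of IS fails without gatekeeping. Whenever gatekeeping has value, revealing the buyer's value to a monopolist raises buyer surplus and lowers both profit and total surplus.

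Finally, we extend the main result to multidimensional costs, strict incentives, and a buyer with private tastes.

*Related literature.* Besides IS, the closest paper is Kartik and Zhong (2023); see also Makris and Renou (2023). They show that a buyer can gain from a monopolist's information, because he can treat an unexpected price as a sign of the lowest value. We borrow this idea. Their designer chooses all of the seller's information, whereas ours must screen several sellers with exogenous private costs and enforce inefficient exclusion. Skepticism about uncertified goods goes back to Akerlof (1970) and Lizzeri (1999). Our communication protocol follows Forges (1986) and Myerson (1986), and sellers face veto constraints as in Compte and Jehiel (2009).

Roesler and Szentes (2017) and Armstrong and Zhou (2022) study buyer-optimal information with known costs and signals that do not depend on prices. Price-dependent persuasion against a seller appears in Libgober and Mu (2021) and in IS. In our single-seller problem it creates a type-dependent participation constraint, as in Jullien (2000), Yang (2022), and Augias and Uhe (2025). We compute the multiplier with the level-set method of isotonic regression (Barlow et al., 1972). The comparison with an extra seller uses the argument of Bulow and Klemperer (1996). The multidimensional extension uses a partial Lagrangian, as in Cai, Devanur, and Weinberg (2016).

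## 2 Model

A buyer (he) with unit demand faces sellers $j=1,\dots,J$. His values $\mathbf v\in[0,1]^J$ have joint distribution $G$. Seller $j$'s cost $c_j\in[0,1]$ has distribution $F_j$, whose density $f_j$ is positive on $(0,1)$. Costs are independent of one another and of values. A sale at price $p_j$ gives the buyer $v_j-p_j$ and the seller $p_j-c_j$. Players who do not trade get zero.

**Timing.** A designer commits to an algorithm. The algorithm observes $\mathbf v$, each seller observes her cost, and the buyer observes neither. Then:

1. Each seller privately sends the algorithm a report $\hat c_j\in[0,1]$.
2. The algorithm privately suggests a price $s_j$ to each seller.
3. Sellers simultaneously post any prices $p_j\ge0$.
4. The algorithm observes the prices and sends the buyer a message.
5. The buyer observes the message and all prices. He buys any one product or nothing.

The algorithm may randomize and may condition on everything it has observed. We call it *interactive* if all five stages are present and *advisory* if stages 1 and 2 are absent. The gatekeeping algorithm of IS also omits stages 1 and 2, but it lets the buyer see and buy only the recommended product.

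We use perfect Bayesian equilibrium. When sellers know nothing about values, the buyer's belief at every price profile is derived from $G$ and the algorithm by Bayes' rule. As in IS, an algorithm *attains* an outcome if some equilibrium yields it.

**Objective.** Let $\mathrm{BS}$, $\mathrm{SS}$, and $\mathrm{TS}$ be expected buyer, seller, and total surplus. For a fixed $\alpha\in[0,1]$, the designer maximizes
$$W=\alpha\,\mathrm{BS}+(1-\alpha)\,\mathrm{TS}=\mathrm{TS}-\alpha\,\mathrm{SS}.$$
Seller $j$'s virtual cost is $\gamma_j(c)=c+\alpha F_j(c)/f_j(c)$. We maintain the regularity condition of IS.

**Assumption 1.** Each $c+F_j(c)/f_j(c)$ is continuous and strictly increasing on $[0,1]$, and equals zero at zero.

Consider a direct mechanism that is incentive compatible and individually rational for sellers. Let $q_j$ be its allocation and $U_j$ its interim profits. By Myerson (1981) and Baron and Myerson (1982),
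$$W=\mathbb E\Big[\sum_j q_j\,\big(v_j-\gamma_j(c_j)\big)\Big]-\alpha\sum_jU_j(1).\tag{1}$$
The optimal mechanism therefore has value
$$W^*=\mathbb E\big[\max\{0,\max_j(v_j-\gamma_j(c_j))\}\big],$$
and its allocation is almost surely unique. We normalize it by $U_j(1)=0$. Theorem 1 of IS states that a gatekeeping algorithm attains $W^*$.

Every equilibrium of our game induces such a mechanism, with $U_j(1)=0$ because the buyer never pays more than 1. Hence no algorithm exceeds $W^*$. An algorithm that attains $W^*$ has the same allocation, profits, and buyer surplus as the optimal mechanism.

## 3 Analysis

### 3.1 Implementation

An *offer mechanism* maps values and reports to a random winner $w\in\{0,\dots,J\}$, where $w=0$ means no trade. If $w\neq0$, it also sets a price $P\in[0,1]$. Expectations below assume truthful reports except where a report is displayed.

**Lemma 1 (Implementation without Gatekeeping).** *Take any offer mechanism that satisfies the following conditions.*

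1. *For all $j$, $c_j$, and $\hat c_j$,*
$$\mathbb E[(P-c_j)\mathbf 1\{w=j\}\mid \text{report }c_j]\ \ge\ \mathbb E[(P-c_j)^+\mathbf 1\{w=j\}\mid \text{report }\hat c_j].$$
2. *$\mathbb E[v_w\mid w,P]\ge P$ at every pair $(w,P)$ with $w\ne0$ that can arise.*
3. *For every $\delta>0$, with positive probability $w=0$ and all values and costs are below $\delta$.*

*Then an interactive algorithm attains its outcome. In equilibrium, no seller prices below cost. At every price profile in $(0,2)^J$, a buyer who receives no recommendation updates by Bayes' rule and strictly prefers not to buy.*

*Proof.* See Appendix A.1. $\square$

Condition 1 says that a seller cannot gain by misreporting, even if she may then refuse the price. Condition 2 says that the buyer accepts the winner's offer. Condition 3 takes the place of gatekeeping.

The algorithm runs the mechanism on the reports and then acts as follows, with all draws independent.

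- If $w\neq0$, it suggests $P$ to the winner and a uniform price in $(1,2)$ to each other seller.
- If $w=0$, it suggests to each seller $k$ a uniform price in $(m_k,2)$, where $m_k=\max\{v_k,\hat c_k\}$.
- It recommends the winner if there is one and all sellers follow their suggestions. Otherwise it recommends nothing.

In equilibrium, unrecommended price profiles have positive density throughout $(0,2)^J$. At each of them, every product is overpriced. The buyer does not see the suggestions, so he cannot tell a deviation from one of these profiles.

### 3.2 Equivalence

**Theorem 1.** *Suppose that $(0,\dots,0)$ belongs to the support of $G$. For every $J$ and every $\alpha\in[0,1]$, an interactive algorithm attains $W^*$, in an equilibrium with the properties stated in Lemma 1. The algorithm does not depend on $G$. The equilibrium persists if sellers privately observe arbitrary signals about values and about one another's costs.*

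*Proof.* See Appendix A.2. $\square$

The algorithm selects the seller with the highest nonnegative virtual surplus. If seller $j$ wins, it suggests the price $\gamma_j^{-1}(\theta_j)$, where
$$\theta_j=v_j-\max\big\{0,\ \max_{k\neq j}\,(v_k-\gamma_k(c_k))\big\}.\tag{2}$$

The support condition holds under the full-support assumption that IS use in their analysis without gatekeeping. With one seller and $\alpha>0$, it is also necessary for equivalence to hold for all cost distributions. If the lowest possible value is $\ell>0$, type $0$ can secure profit $\ell$. For $F(c)=c^x$, the optimal mechanism gives her $x\,\mathbb E[v]/(x+\alpha)$, which is below $\ell$ for small $x$.

Lemma 1 also covers other objectives. Any equilibrium of a gatekeeping algorithm defines an offer mechanism that satisfies Conditions 1 and 2. Under the support condition, cancelling trade with probability $\varepsilon$ adds Condition 3. Thus interactive algorithms approximate every gatekeeping outcome, including those that favor sellers.

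## 4 Single Seller

We now rule out communication with sellers. Let $J=1$, and let $G$ be continuous with full support on $[0,1]$. Define
$$L(t)=\mathbb E[v\mid v\le t],\qquad L(0)=0,\qquad \mu=L(1).$$
A buyer who learns that $v<t$ still buys at any price below $L(t)$. To reject such values, the algorithm must therefore tolerate a price of at least $L(t)$.

### 4.1 Optimal Algorithm

When the value is $v$, a take-it-or-leave-it offer $r$ to the seller gives the designer
$$\phi(v,r)=\int_0^r\big(v-c-\alpha(r-c)\big)\,dF(c).$$
Let $\rho(v,\lambda)$ be the largest maximizer of $\phi(v,r)+\lambda r$ over $r\in[0,1]$. The optimal mechanism offers $\rho(v,0)=\gamma^{-1}(v)$, and a premium $\lambda>0$ raises the offer. Define
$$D_\lambda(t)=\int_t^1\big(L(t)-\rho(v,\lambda)\big)\,dG(v).$$
This measures how far the offers made at values above $t$ fall short of the price $L(t)$. Let $\tau(\lambda)$ be the largest maximizer of $D_\lambda$ on $[0,1]$, and set
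$$\Lambda(v)=\mathrm{Leb}\{\lambda>0:\tau(\lambda)<v\},\qquad r^*(v)=\rho(v,\Lambda(v)),\qquad y^*(t)=\mathbb E[r^*(v)\mid v\ge t].$$
Here $\mathrm{Leb}$ is Lebesgue measure, and $y^*(1)$ is the left limit.

**Theorem 2 (Value of Gatekeeping).** *An optimal advisory algorithm recommends the product if and only if $p\le y^*(v)$. Its value is $W^*-\Delta$, where*
$$\Delta=\int_0^\alpha\ \max_{t\in[0,1]}D_\lambda(t)\ d\lambda.$$
*Under every optimal advisory algorithm, almost surely, trade occurs if and only if $c\le r^*(v)$. Moreover, $\gamma^{-1}(v)\le r^*(v)\le v$.*

*Proof.* See Appendix A.3. $\square$

Removing gatekeeping thus adds only efficient trades. It weakly raises total surplus and the profit of every seller type.

### 4.2 When Gatekeeping Matters

**Corollary 1.** *$\Delta=0$ if and only if $\mathbb E[\gamma^{-1}(v)\mid v\ge t]\ge L(t)$ for all $t\in(0,1)$.*

*Proof.* See Appendix A.3. $\square$

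The sufficient condition in Proposition 10 of IS is $\gamma^{-1}(t)\ge L(t)$ for all $t$. The exact condition replaces $\gamma^{-1}(t)$ with its tail average. It fails whenever $\gamma(\mu)>1$.

**Example 1 (Power Values).** Let costs be uniform, $\alpha=1$, and $G(v)=v^k$ with $k\ge1$. For $\lambda\le1$, we have $\rho(v,\lambda)=(v+\lambda)/2$ and
$$D_\lambda(t)=\frac12\int_t^1\Big(v-\frac{2v^{1-k}}{k+1}-\lambda\Big)\,dG(v).$$
The integrand increases in $v$, so
$$r^*(v)=\max\Big\{\frac v2,\ v-\frac{v^{1-k}}{k+1}\Big\}.$$
Buyer surplus under the best advisory algorithm is at most
$$\mathbb E[v-r^*(v)]\le\int_0^1\min\Big\{\frac12,\frac1{(k+1)u}\Big\}\,du=\frac{1+\ln((k+1)/2)}{k+1}.$$
This tends to zero as $k$ grows. By Theorem 1, an interactive algorithm attains $W^*=k/(4k+8)$, which tends to $1/4$. $\lozenge$

## 5 Economic Implications

### 5.1 Seller Competition

With several sellers, an advisory algorithm must also keep the buyer from switching to a rival. We show that this requirement costs nothing in the following markets.

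**Assumption 2.** Values are i.i.d. with a log-concave density $g$. Costs are i.i.d., $\gamma(c)-c$ is nondecreasing, and $t\mapsto\Pr[\gamma(c)\ge t]$ is log-concave.

The cost conditions hold for $F(c)\propto c^x$ with $x\ge1$. When $\alpha=0$, they hold for every log-concave density. Define $L$ and $\mu$ from the marginal value distribution, and write $W^*(J)$ for the optimal value with $J$ sellers.

**Theorem 3 (Advice under Competition).** *Let Assumption 2 hold.*

1. *Suppose that values have full support on $[0,1]$. An advisory algorithm attains $W^*(J)$ if and only if*
$$\mathbb E[\gamma^{-1}(\theta_1)\mid\theta_1\ge t]\ge L(t)\quad\text{for all }t\in(0,1).\tag{3}$$
2. *Let $J\ge2$, and replace the cost interval $[0,1]$ by $[0,\bar c]$ with $\bar c\le\mu$. An advisory algorithm attains at least*
$$\max\big\{W^*(J-1),\ \ W^*(J)-\gamma(\bar c)\,\kappa^J\big\},\qquad\text{where }\kappa=\Pr[v_1<\gamma(c_1)]<1.$$

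*Proof.* See Appendix A.4. $\square$

Under Assumption 2, equilibrium prices rise no faster than virtual costs. The optimal ranking therefore weights price at least as heavily as the buyer does, and such advice is credible. A recommended product that costs more than a rival must be good enough to justify the premium. One that costs less is, by symmetry, at least as good on average.

Condition (3) holds for every $J$ if $\gamma^{-1}\ge L$, as it is when values and costs are uniform. Part 2 says that one extra competitor is worth at least as much as gatekeeping and transfers together. If the optimal mechanism always trades, then $\kappa=0$ and advice attains $W^*(J)$.

### 5.2 Market Segmentation

Suppose that, before pricing, sellers observe signals that are independent of costs conditional on values. The algorithm observes these signals, and the buyer does not. Proposition 7 of IS shows that, under gatekeeping, the optimal allocation and expected payoffs do not depend on the signals.

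**Proposition 1 (Segmentation Replaces Gatekeeping).** *In the setting of Section 4, suppose that the seller observes $v$. Then an advisory algorithm attains $W^*$. If $\Delta>0$, buyer surplus is strictly higher than at the optimum without segmentation, while profit and total surplus are strictly lower.*

*Proof.* See Appendix A.5. $\square$

All three comparisons reverse the textbook effects of perfect price discrimination. Once the seller knows the value, her price conveys it, and the buyer has a reason to reject an unrecommended bargain.

With several sellers, data alone need not suffice, so the reports in Theorem 1 cannot be dropped.

**Example 2.** Let $J=2$ and $\alpha=1$, with uniform costs. Let $\mathbf v$ be either $(1,\tfrac12)$ or $(0,0)$, each with positive probability. Theorem 1 applies, but no advisory algorithm attains $W^*$ under any segmentation (Appendix A.5). $\lozenge$

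## 6 Extensions

### 6.1 Multidimensional Costs

The cost of serving a buyer may depend on his location, risk, or needs. Suppose that the algorithm observes a state $\omega$ that determines the values, and that all values are zero in some state of positive probability. Seller $j$ has a private type $a_j$ and an arbitrary cost $c_j(a_j,\omega)\ge0$. The state and types are independent and take finitely many values.

Let $W^*$ be the optimal value over Bayesian incentive-compatible, interim individually rational mechanisms. The optimal mechanism generally has no closed form.

**Proposition 2.** *Let $\alpha\in(0,1]$. No optimal mechanism pays a seller type more, in expectation, than the value she delivers. For every $\varepsilon\in(0,1)$, an interactive algorithm attains $(1-\varepsilon)W^*$.*

*Proof.* See Appendix A.6. $\square$

### 6.2 Strict Incentives

In Theorem 1, a seller who knows that she has lost is indifferent among prices. Such indifferences can be removed at an arbitrarily small cost.

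**Proposition 3.** *Suppose that $G$ has full support and atomless marginals. For every $\varepsilon>0$, an interactive algorithm attains at least $W^*-\varepsilon$ in an equilibrium in which, almost surely, every report, price, and purchase decision is strictly optimal. Bayes' rule applies to every unrecommended price profile in $(0,1)^J$.*

*Proof.* See Appendix A.7. $\square$

### 6.3 Privately Informed Buyer

Let $v_j=b_j\omega_j$. The buyer privately knows his tastes $\mathbf b\in[0,1]^J$, and the algorithm observes only the qualities $\boldsymbol\omega\in[0,1]^J$. Tastes, qualities, and costs are independent. The buyer can also send a report at stage 1.

**Proposition 4.** *If $\alpha=1$ and zero belongs to the support of $\boldsymbol\omega$, an interactive algorithm attains $W^*$.*

*Proof.* See Appendix A.8. $\square$

It is thus enough for the algorithm to know whether a rare defect makes the products useless.

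## 7 Conclusion

An algorithm that can talk to both sides of a market needs neither transfers nor gatekeeping to attain the optimal mechanism, provided that products may be nearly worthless. An algorithm that talks only to the buyer can be much weaker. We measured the gap for a single seller and showed how competition or seller data can close it.

Two questions remain open. First, our results concern the designer's preferred equilibrium, and we do not characterize what can be guaranteed across all equilibria. Second, we do not solve for the optimal advisory algorithm in general asymmetric oligopolies, or in symmetric ones where (3) fails.

## A Proofs

### A.1 Proof of Lemma 1

Use the algorithm of Section 3.1. Each seller reports truthfully. After any report, she posts $s_j$ if $s_j\ge c_j$ and posts $3/2$ otherwise. The buyer buys the recommended product, and buys nothing if none is recommended.

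*Sellers.* Condition 1 with $\hat c_j=c_j$ implies that a truthful winner has $P\ge c_j$ almost surely. Suggestions to truthful losers also cover their costs. Truthful sellers therefore follow their suggestions.

Any price other than $s_j$ yields zero. Posting $s_j$ yields $s_j-c_j$ if $w=j$ and zero otherwise. The pricing strategy is thus optimal, and report $\hat c_j$ yields the right-hand side of Condition 1. Truthful reporting is optimal by that condition.

*Buyer, after a recommendation.* The other prices exceed 1 and, given $w$, are independent of $(\mathbf v,P)$. Following the recommendation is optimal by Condition 2.

*Buyer, after no recommendation.* On the event $w=0$, the joint law of values, costs, and prices $\mathbf p\in(0,2)^J$ is
$$\Pr[w=0\mid\mathbf v,\mathbf c]\ \prod_k\frac{\mathbf 1\{m_k<p_k\}}{2-m_k}\ dG(\mathbf v)\,dF(\mathbf c)\,d\mathbf p.\tag{4}$$
For each $\mathbf p$, the integral over $(\mathbf v,\mathbf c)$ is positive, by Condition 3 with $\delta=\min_kp_k$. Normalizing (4) gives the posterior. Under it, $v_k\le m_k<p_k$ for all $k$, so not buying is strictly optimal. At unrecommended profiles outside $(0,2)^J$, let the buyer believe that $\mathbf v=0$. This point is in the support of $G$ by Condition 3.

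On the equilibrium path, the buyer purchases from $w$ at price $P$. $\square$

### A.2 Proof of Theorem 1

Let $w$ be the seller with the highest nonnegative $v_j-\gamma_j(\hat c_j)$, with ties broken by index. Let $w=0$ if there is no such seller. Evaluate (2) at the reports, put $Y_j=\gamma_j^{-1}(\theta_j^+)$, and set $P=Y_w$.

If $w=j$, then $\gamma_j(\hat c_j)\le\theta_j\le v_j$. Since $\gamma_j(c)\ge c$, we get $\hat c_j\le P\le v_j$. This gives Condition 2.

The number $Y_j$ does not depend on $\hat c_j$. In every realization, truthful reporting yields $(Y_j-c_j)^+$, and no report yields more, even with the option to refuse. This gives Condition 1.

For $\delta\le1$, the event that $v_j<\delta/2<c_j<\delta$ for all $j$ has positive probability. On this event $w=0$, which gives Condition 3.

Lemma 1 and (1) now give the value $W^*$. The construction does not use $G$. Each seller's strategy is optimal in every realization, so it remains optimal given any extra signal. The strategies ignore such signals, so the buyer's beliefs are unchanged. $\square$

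### A.3 Proofs of Theorem 2 and Corollary 1

For $v>0$, define
$$z(v)=L(v)-\big(v-L(v)\big)\frac{1-G(v)}{G(v)}\ \le\ v.$$
As a function of the quantile $u=G(v)$, $L$ is continuous and nondecreasing on $[0,1]$. On $(0,1]$ it has the continuous derivative $(v-L)/u$. It is therefore absolutely continuous, $z$ is $G$-integrable, and
$$(1-G(t))L(t)=\int_t^1z\,dG,\qquad D_\lambda(t)=\int_t^1\big(z(v)-\rho(v,\lambda)\big)\,dG(v).$$
Call $r:[0,1]\to[0,1]$ *admissible* if
$$\int_t^1(r-z)\,dG\ge0\quad\text{for all }t.\tag{5}$$

**Step 1 (Relaxation).** Fix an advisory algorithm and an equilibrium. At a price $p<L(t)$, the buyer buys with probability at least $1-G(t)$. Otherwise, the event that he declines would have probability above $G(t)$. The mean value on that event would then be at least $L(t)>p$, contradicting his optimality. Hence
$$U(c)\ge(L(t)-c)(1-G(t))\quad\text{for all }c,t.\tag{6}$$

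Let $Q(c)$ be type $c$'s probability of trade. Incentive compatibility makes $Q$ nonincreasing, with $U(c)=\int_c^1Q$. Define the nondecreasing function
$$r(v)=\mathrm{Leb}\{c:Q(c)>1-G(v)\}.$$
For almost every $c$, the event $\{r(v)>c\}$ is an upper tail of values with probability $Q(c)$. Thus $U(c)=\mathbb E(r(v)-c)^+$.

Among events of a given probability, the upper tail uniquely maximizes expected value. Therefore
$$W\le\int\phi(v,r(v))\,dG,$$
with equality only if trade occurs, almost surely, exactly when $c\le r(v)$. Finally, (6) at $c=r(t)$ gives
$$\int_t^1r\,dG=U(r(t))+r(t)(1-G(t))\ge(1-G(t))L(t).$$
So $r$ is admissible.

**Step 2 (Monotonicity and bounds).** Take distinct pairs $(v,\lambda)\le(v',\lambda')$. The two objectives that define $\rho$ differ by $(v'-v)F(r)+(\lambda'-\lambda)r$, which is strictly increasing in $r$. Every maximizer at the first pair is thus at most every maximizer at the second.

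It follows that $D_{\lambda'}-D_\lambda$ is nondecreasing in $t$ when $\lambda'>\lambda$, so $\tau$ is nondecreasing. The functions $\Lambda$ and $r^*$ are also nondecreasing, and $r^*\ge\rho(\cdot,0)=\gamma^{-1}$. The sets of maximizers at $(v,\Lambda(v))$ are ordered in $v$. Hence all but countably many of them are singletons.

Next, for any $r$,
$$[\phi(v,r)+\lambda r]-[\phi(v,v)+\lambda v]=\int_v^r(v-c)\,dF(c)+\int_v^r(\lambda-\alpha F(c))\,dc.$$
The first integral is negative when $r\ne v$. Therefore $\rho(v,\lambda)\ge v$ if $\lambda\ge\alpha F(v)$, and $\rho(v,\lambda)\le v$ if $\lambda\le\alpha F(v)$.

If $\lambda\ge\alpha F(t)$, then $\rho(v,\lambda)\ge v\ge z(v)$ on $(0,t]$. So $D_\lambda$ is nondecreasing on $[0,t]$, and $\tau(\lambda)\ge t$. This gives $\Lambda(t)\le\alpha F(t)$ and hence $r^*(t)\le t$. Taking $t=1$ also gives $\max D_\lambda=D_\lambda(1)=0$ for $\lambda\ge\alpha$.

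**Step 3 (Dual problem).** Let $\Phi(v,\lambda)=\max_r\{\phi(v,r)+\lambda r\}$. It is convex and 1-Lipschitz in $\lambda$, with right derivative $\rho(v,\lambda)$. It is differentiable wherever the maximizer is unique. For bounded nondecreasing $M:[0,1]\to\mathbb R_+$, define
$$H(M)=\int\big[\Phi(v,M(v))-M(v)z(v)\big]\,dG(v).$$
Since $\int\Phi(v,0)\,dG=W^*$, Fubini's theorem gives
$$H(M)=W^*-\int_0^\infty\int_{\{M>\lambda\}}\big(z(v)-\rho(v,\lambda)\big)\,dG(v)\,d\lambda.$$
Each set $\{M>\lambda\}$ is an upper interval, so the inner integral is at most $\max D_\lambda$. Thus $H(M)\ge W^*-\Delta$.

Because $\tau$ is nondecreasing, the sets $\{(v,\lambda):\lambda<\Lambda(v)\}$ and $\{(v,\lambda):\tau(\lambda)<v\}$ differ by a null set. Hence $H(\Lambda)=W^*-\Delta$, and $\Lambda$ minimizes $H$.

**Step 4 (Solution of the relaxed problem).** Perturb $\Lambda$ to $\Lambda+\varepsilon\mathbf 1\{v>t\}$ and to $(1\pm\varepsilon)\Lambda$. Both perturbations stay in the domain of $H$. By Step 2, $\Phi(v,\cdot)$ has derivative $r^*(v)$ at $\Lambda(v)$ for almost every $v$. Dominated convergence and the minimality of $\Lambda$ yield
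$$\int_t^1(r^*-z)\,dG\ge0\quad\text{for all }t,\qquad\int\Lambda\,(r^*-z)\,dG=0.$$
Thus $r^*$ is admissible, and $\int\phi(v,r^*)\,dG=H(\Lambda)$. For any admissible $r$,
$$\int\phi(v,r)\,dG\le H(\Lambda)-\int\Lambda\,(r-z)\,dG=H(\Lambda)-\int_0^\infty\!\!\int_{\tau(\lambda)}^1(r-z)\,dG\,d\lambda\le H(\Lambda).$$
Equality requires $r=r^*$ almost everywhere. With Step 1, this proves the upper bound $W^*-\Delta$ and shows that only the stated allocation can reach it.

**Step 5 (Implementation).** The function $y^*$ is continuous and nondecreasing. By (5) and $r^*(v)\le v$,
$$L(t)\le y^*(t)\le\mathbb E[v\mid v\ge t].$$
At a price $p\le y^*(1)$, the algorithm recommends when $v\ge t(p)=\min\{t:y^*(t)\ge p\}$. The second inequality makes buying optimal after a recommendation. If $t(p)>0$, then $y^*(t(p))=p$, and the first inequality makes declining optimal after no recommendation. At $p>y^*(1)\ge\mu$, the algorithm never recommends and the buyer declines.

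Type $c$'s profit at $p\le y^*(1)$ is
$$(p-c)\big(1-G(t(p))\big)\le\int_{t(p)}^1(r^*-c)\,dG\le\mathbb E(r^*(v)-c)^+.$$
If $c\ge y^*(1)$, the bound is zero, and she posts 2. Otherwise, let $t_c=\inf\{v:r^*(v)\ge c\}<1$. Below $t_c$ we have $r^*<c\le y^*(t_c)$, so $y^*(t)<y^*(t_c)$ for $t<t_c$. The price $y^*(t_c)$ therefore induces the cutoff $t_c$ and reaches the bound.

Almost surely, trade occurs exactly when $c\le r^*(v)$, and $W=\int\phi(v,r^*)\,dG=W^*-\Delta$. This proves Theorem 2.

**Corollary 1.** Under the stated inequality, $D_\lambda\le D_0\le0$ for all $\lambda\ge0$, so $\Delta=0$. Conversely, if $\Delta=0$, then $r^*(v)$ maximizes $\phi(v,\cdot)$ almost everywhere. Thus $r^*=\gamma^{-1}$ almost everywhere, and (5) gives the inequality. $\square$

### A.4 Proof of Theorem 3

Set $(\sigma,\bar t)=(0,1)$ in Part 1 and $(\sigma,\bar t)=(-\infty,\gamma(\bar c))$ in Part 2. Define
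$$B=\max\{\sigma,\max_{k\ge2}(v_k-\gamma(c_k))\},\qquad\theta=v_1-B,\qquad S(t)=\Pr[\theta\ge t].$$
Let $\eta(t)=t$ for $t<0$ and $\eta(t)=\gamma^{-1}(\min\{t,\bar t\})$ for $t\ge0$. This function is nondecreasing and 1-Lipschitz, with $\eta(t)\le t$.

In both parts, $0<S(t)<1$ on $(0,\bar t)$. In Part 1 this follows from full support. In Part 2, with positive probability $v_1$ is the highest value and all rival virtual costs exceed $t$. Also with positive probability, $v_1\le v_2$ and $\gamma(c_2)<t$.

For $t<\bar t$, put $y(t)=\mathbb E[\eta(\theta)\mid\theta\ge t]$. Its limit at $\bar t$ is $\bar p=\eta(\bar t)$. In Part 1, condition (3) says that $y\ge L$ on $(0,1)$.

**Step 1 (Slope of prices).** Integrating a log-concave function over some of its variables preserves log-concavity (Prékopa, 1973). Hence
$$\Psi(x)=\int g(v)\Pr[\gamma(c)\ge v-x]\,dv\quad\text{and}\quad S(t)=\int g(v)\mathbf 1\{v-t\ge\sigma\}\Psi(v-t)^{J-1}\,dv$$
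are log-concave. The law of $\theta-t$ given $\theta\ge t$ is therefore stochastically decreasing in $t$. Since $\eta$ is nondecreasing and 1-Lipschitz,
$$0\le y(t')-y(t)\le t'-t\quad\text{for }t<t'<\bar t.$$
A log-concave survival function is strictly decreasing wherever it lies in $(0,1)$. So $y$ is strictly increasing on $[0,\bar t)$.

Define $\psi$ on $[y(0),\bar p)$ as the inverse of this restriction. For $p<y(0)$, let $\psi(p)=p-y(0)$. Then $\psi(p)-p$ is nondecreasing, and $y(\psi(p))\ge p$.

**Step 2 (Algorithm and sellers).** Call a seller *eligible* if $p_j<\bar p$. Recommend the eligible seller with the highest score $v_j-\psi(p_j)$, provided that it is at least $\sigma$. Otherwise recommend nothing. Type $c$ posts $y(\gamma(c))$ if $\gamma(c)<\bar t$ and posts 2 otherwise.

Suppose that the buyer obeys. An ineligible price yields zero. An eligible price $p$ yields
$$(p-c)S(\psi(p))\le\mathbb E\big[(\eta(\theta)-c)\mathbf 1\{\theta\ge\psi(p)\}\big]\le\mathbb E(\eta(\theta)-c)^+.$$
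The prescribed price reaches this bound.

**Step 3 (Buyer).** Fix any price profile at which seller $j$ is recommended with positive probability, and condition on that recommendation. Given the other values, $j$ is recommended when $v_j$ exceeds a threshold of at least $\sigma+\psi(p_j)$. By independence, the posterior mean of $v_j$ is at least
$$\mathbb E[v\mid v\ge\sigma+\psi(p_j)]\ge\mu.\tag{7}$$
We check each alternative.

- *An eligible $k$ with $p_k\le p_j$.* The ranking implies $v_j-v_k\ge\psi(p_j)-\psi(p_k)\ge p_j-p_k$.
- *An eligible $k$ with $p_k>p_j$.* If $j$ is recommended when $v_j<v_k$, she is also recommended after these two values are swapped. By symmetry, the posterior mean of $v_j-v_k$ is nonnegative.
- *An ineligible $k$.* Her value has posterior mean $\mu$, and $p_k>p_j$. By (7), the buyer prefers $j$.
- *No purchase.* In Part 2, $p_j<\bar c\le\mu$, so (7) suffices. In Part 1, let $t=\psi(p_j)$. The variable $B\ge0$ is independent of $v_1$, whose mean residual life is nonincreasing by log-concavity. Hence
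$$p_j\le y(t)\le t+\mathbb E[v_1-(t+B)\mid v_1\ge t+B]\le\mathbb E[v\mid v\ge t],$$
and (7) again suffices.

Now suppose that nothing is recommended. In Part 1, assume (3). This message has positive probability only if $\psi(p_k)>0$ for every eligible $k$. Such a product then has posterior mean $L(\psi(p_k))\le y(\psi(p_k))=p_k$. An ineligible product has mean $\mu\le\bar p$, by (3) as $t\uparrow1$. So the buyer declines.

In Part 2, nothing is recommended only if no seller is eligible, and we then let the buyer optimize under his prior. Since $J\ge2$, this has probability zero even after a unilateral deviation.

The strategies thus form an equilibrium. In Part 1, its allocation is the optimal one.

**Step 4 (Necessity in Part 1).** Suppose that an advisory algorithm attains $W^*(J)$. Its allocation is optimal, so
$$U_j(c)=\int_c^1S(\gamma(x))\,dx=\mathbb E(\eta(\theta)-c)^+.$$
Let type $c\in(0,\bar p)$ post an optimal price $p$ that sells with probability $q$. Then $U_j(c')\ge(p-c')q$ for all $c'$, with equality at $c$. Since $U_j$ is differentiable, $q=S(\gamma(c))$ and $p=y(\gamma(c))$. Types above $\bar p$ would lose money at this price, so the price reveals $c$.

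The buyer purchases nothing exactly when $v_k<\gamma(c_k)$ for all $k$. Conditional on this event and on $c_j=c$, the mean of $v_j$ is $L(\gamma(c))$. He must not gain by buying from $j$ instead. Thus $L(\gamma(c))\le y(\gamma(c))$ for almost every $c\in(0,\bar p)$, and continuity gives (3).

**Step 5 (Bounds in Part 2).** Let $X_j=v_j-\gamma(c_j)$. Type $\bar c$ earns zero, so the analogue of (1) gives $W=\mathbb E\max_jX_j$. We have $\mathbb E\gamma(c)=(1-\alpha)\mathbb Ec+\alpha\bar c\le\mu$, so $\mathbb EX_J\ge0$. By Jensen's inequality,
$$W\ge\mathbb E\max\{\mathbb EX_J,\ \max_{j<J}X_j\}\ge W^*(J-1).$$
Moreover, $W^*(J)-W=\mathbb E(-\max_jX_j)^+\le\gamma(\bar c)\kappa^J$. Finally, $\mathbb EX_1\ge0$ implies $\kappa<1$. $\square$

### A.5 Proofs of Proposition 1 and Example 2

*Proposition 1.* Recommend if and only if $p=\gamma^{-1}(v)$. The seller posts this price if it covers her cost. Otherwise she draws a uniform price in $(\max\{v,c\},2)$. This is optimal when the buyer obeys.

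A recommended price never exceeds the value. After no recommendation, the posterior is given by (4), so the buyer declines. The outcome is that of the optimal mechanism. No algorithm does better, because (1) holds conditional on each $v$.

If $\Delta>0$, then $\gamma^{-1}(v)\le r^*(v)\le v$, and the first inequality is strict with positive probability. Segmentation therefore removes efficient trades and strictly lowers profit, from $\mathbb E(r^*(v)-c)^+$ to $\mathbb E(\gamma^{-1}(v)-c)^+$. Since $W=\mathrm{BS}+(1-\alpha)\mathrm{SS}$ rises, so does $\mathrm{BS}$. $\square$

*Example 2.* Suppose that $W^*$ is attained. Almost surely, trade occurs only in the good state $(1,\frac12)$. In that state:

- seller 1 never sells if $c_1>\frac12$;
- seller 1 sells if $c_1<\frac12$ and $c_2>\frac14$;
- seller 2 sells if $c_2<c_1-\frac14<\frac14$.

At almost every signal of seller 1, her types above $\frac12$ earn zero. So none of her prices above $\frac12$ sells with positive probability. Because $c_2$ is independent of her signal and price, her types below $\frac12$ post $p_1\le\frac12$ almost surely in the good state.

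With positive probability, then, the buyer purchases from seller 2 while $p_1\le\frac12$. He does so only in the good state, and $p_2\ge c_2>0$ almost surely. Switching to seller 1 would raise his payoff from $\frac12-p_2$ to at least $\frac12$, a contradiction. $\square$

### A.6 Proof of Proposition 2

The mechanism design problem is a feasible and bounded finite linear program. Fix an optimum and a seller $j$. Attach optimal multipliers to the incentive and participation constraints of the other sellers. By linear programming duality, the optimum maximizes the resulting Lagrangian subject to feasibility and seller $j$'s constraints. Hold the other sellers' transfers fixed.

Each type $a$ of seller $j$ selects an option $(x(a),T(a))$. Here $x(a)$ gives all allocation probabilities as a function of $(\omega,a_{-j})$, and $T(a)$ is her expected payment. The feasible set for $x(a)$ does not depend on $a$. By independence, the Lagrangian equals a constant plus
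$$\mathbb E_a\big[V(x(a))+A(x(a))-T(a)+(1-\alpha)U(a)\big].$$
The term $V(x)$ is the expected value delivered by $j$. The term $A(x)$ is linear in the other sellers' allocations, with coefficients that do not depend on $a$.

Let $x^0$ maximize $A$. Deleting $j$'s allocation leaves $A$ unchanged, so we may assume that $x^0$ never selects $j$. Define
$$\pi(x,T)=V(x)-T+A(x)-A(x^0),\qquad d(a)=\big(-\pi(x(a),T(a))\big)^+.$$
Lower each payment $T(a)$ by $d(a)$, and add the option $(x^0,0)$. Every option now has $\pi\ge0$. Types with $d(a)=0$ still weakly prefer their old options and keep them. Give every other type a favorite option from the new menu. The result satisfies feasibility and seller $j$'s constraints.

For a type with $d(a)>0$, the term $\pi$ rises by at least $d(a)$, while $U(a)$ falls by at most $d(a)$. The Lagrangian thus rises by at least $\alpha\,\mathbb E\,d(a)$. Optimality forces $d=0$, so
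$$T(a)\le V(x(a))+A(x(a))-A(x^0)\le V(x(a)).$$
This proves the first claim.

Now draw the winner from the optimal allocation, but cancel trade with probability $\varepsilon$. Pay a winner who reported $a$ the price $T(a)/Q(a)$, where $Q(a)$ is her original interim probability of trade. We have $0\le T\le V\le Q$. Hence the price lies in $[0,1]$, and $T=0$ whenever $Q=0$.

Use the algorithm of Lemma 1 with $m_k=v_k$. The buyer accepts recommendations because $T\le V$. He rejects unrecommended offers by (4), whose normalizer is positive because of the zero-value state and the cancellation.

A seller who is suggested the price $T(a)/Q(a)$ learns only that she has won, since all other suggestions are continuously distributed. She earns zero in every other case. A deviation therefore gives her at most $1-\varepsilon$ times the larger of zero and her original payoff from that report. Reporting truthfully and following suggestions is optimal. All payoffs are scaled by $1-\varepsilon$. $\square$

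### A.7 Proof of Proposition 3

With probability $1-2\delta$, run the mechanism of Appendix A.2 with weight $\max\{\alpha,\delta\}$. Otherwise pick a seller $j$ uniformly and use one of two rules with equal probability.

- Draw $Y$ uniformly on $[0,v_j]$. She wins at price $Y$ if $\hat c_j\le Y$.
- She wins with probability $(v_j-\hat c_j)^+$ at price $(v_j+\hat c_j)/2$.

Use the algorithm of Lemma 1, except that every loser is always suggested a uniform price between $m_k$ and 1. The value tends to $W^*$ as $\delta\to0$.

Almost surely, the winner's price is below her product's value, and each loser's price is above hers. The buyer's choice is therefore strict. No rule trades when $v_k<c_k$ for all $k$. So (4), with $1-m_k$ in place of $2-m_k$, gives the posterior on $(0,1)^J$.

Truthful reporting is weakly optimal under all three rules. Under the last, it is strictly optimal whenever $v_j>c_j$, because
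$$(v_j-\hat c_j)\Big(\frac{v_j+\hat c_j}2-c_j\Big)=\frac{(v_j-c_j)^2-(\hat c_j-c_j)^2}2.$$
This event has positive probability for every $c_j<1$.

For a truthful seller, the uniform-$Y$ rule gives winning suggestions a positive density on $(c_j,1)$. Losing suggestions are absolutely continuous on that interval. Almost surely, her suggestion therefore exceeds her cost and carries a positive posterior probability of winning. Following it yields a positive profit, whereas every other price yields zero. $\square$

### A.8 Proof of Proposition 4

Run the algorithm of Theorem 1 on the reported values $\hat b_j\omega_j$, with $m_k=\max\{\omega_k,\hat c_k\}$. If the buyer reports truthfully, the arguments of Appendices A.1 and A.2 apply.

After any report, unrecommended products are priced above their true values. Fix $\mathbf b$, $\hat{\mathbf b}$, and $\boldsymbol\omega$. The buyer's payoff is at most
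$$\mathbb E_{\mathbf c}\sum_j(v_j-Y_j)^+\mathbf 1\{w=j\}.$$
This is the buyer surplus of a mechanism in which seller $j$ trades at $Y_j$ when $w=j$ and $Y_j\le v_j$. That mechanism is incentive compatible and individually rational, because $Y_j$ does not depend on $j$'s report.

By (1) with $\alpha=1$, its buyer surplus is at most $\mathbb E_{\mathbf c}\max\{0,\max_j(v_j-\gamma_j(c_j))\}$. Truthful reporting yields exactly this amount, so it is optimal. $\square$
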